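\documentclass[reqno,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[$\al$--Euler outside obstacles of vanishing capacity]{The incompressible $\al$--Euler equations outside obstacles of vanishing capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

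\begin{document}

\begin{abstract}
We study the planar $\al$--Euler equations with the no-slip condition outside an arbitrary compact set. A shrinking disk is known to leave behind only a fixed Dirac mass in the potential vorticity. We prove that a bounded family of obstacles, of any shape and with any number of components, leaves behind only its circulations if and only if its capacity tends to zero. The convergence is strong and holds for every integrable potential vorticity. For data in $L^1\cap L^p$, $p>1$, we find the optimal rate and the first-order term. For smooth obstacles shrinking to a point we extend the convergence to a large class of measures, and we show that it can fail for two point vortices.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the two-dimensional $\al$--Euler equations, for a fixed $\al>0$, around a family of obstacles $E_\ep$. The obstacles are arbitrary compact subsets of a fixed disk $\{|x|\le R\}$. In $\Pi_\ep=\R^2\setminus E_\ep$ the equations read
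\begin{equation}\label{vel}
\left\{
\begin{array}{ll}
\partial_t v_\ep+u_\ep\cdot\nabla v_\ep+\sum_j (v_\ep)_j\nabla (u_\ep)_j=-\nabla p_\ep, &\text{in }(0,\infty)\times\Pi_\ep,\\
v_\ep=u_\ep-\al\Delta u_\ep,\quad \dv u_\ep=0, &\text{in }[0,\infty)\times\Pi_\ep,\\
u_\ep=0, &\text{on }\partial\Pi_\ep\text{ and at infinity.}
\end{array}
\right.
\end{equation}

This system describes an inviscid second-grade fluid, and it transports the potential vorticity $q_\ep=\curl v_\ep$. In the whole plane it is well posed when the potential vorticity is a finite measure \cite{OS}. For bounded domains, the half-plane and smooth exterior domains, see \cite{BI}, \cite{BILN20} and \cite{YZ} respectively.

The small obstacle limit was found for the Euler and Navier--Stokes equations by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN03,ILN06}. For \eqref{vel}, the only result we know of is due to Busuioc and the same authors \cite{BILN}. They take $E_\ep=\{|x|\le\ep\}$, a fixed circulation $\gamma$ for $v_\ep$, and a bounded initial potential vorticity with compact support away from the origin. They prove that $q_\ep$ converges weak-$*$ to the unique solution of a system in the plane in which $\curl(u-\al\Delta u)=q+\gamma\delta_0$. Their proof uses the symmetry of the disk and compactness, and it gives no rate. Here we determine exactly which families of obstacles behave in this way, and we compute the error to first order.

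Let us first write \eqref{vel} in a form that makes sense for every compact set. Let $\G$ be the kernel of $(1-\al\Delta)^{-1}$ and let $K=\G*\frac{x^\perp}{2\pi|x|^2}$. We record the circulations in a finite signed measure $\nu_\ep$ on $E_\ep$: the circulation of $v_\ep$ around a component of $E_\ep$ is the mass of that component. Then \eqref{vel} becomes
\begin{equation}\label{vort}
\left\{
\begin{array}{l}
\partial_tq_\ep+u_\ep\cdot\nabla q_\ep=0,\qquad q_\ep(0)=q_0\one_{\Pi_\ep},\\
u_\ep=U_\ep-\RR_{E_\ep}U_\ep,\qquad U_\ep=K*(q_\ep+\nu_\ep).
\end{array}
\right.
\end{equation}
Here $\RR_EU$ is the divergence-free field which agrees with $U$ on $E$ and has the least norm
\[
\|w\|_\al^2=\int_{\R^2}|w|^2+\al|\nabla w|^2 .
\]
Its precise definition is in Section \ref{s2}. By a solution we mean a Lagrangian one: $q_\ep$ is carried by the DiPerna--Lions flow $X_\ep$ of $u_\ep$. For data in $L^1\cap L^2$, every distributional solution bounded in that space is of this kind.

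We assume throughout that the $\nu_\ep$ have bounded total variation and converge weak-$*$ to a measure $\nu$. The limit system is
\begin{equation}\label{lim}
\partial_tq+u\cdot\nabla q=0,\qquad u=K*(q+\nu),\qquad q(0)=q_0\qquad\text{in }\R^2,
\end{equation}
and we denote its flow by $X$. The size of an obstacle is measured by
\[
\capa(E)=\inf\{\|f\|_\al^2:\ f\in H^1(\R^2;\R),\ f\ge1\text{ a.e. near }E\},\qquad \ka_\ep=\capa(E_\ep).
\]

\begin{theorem}\label{t1}
Let $E_\ep$ and $\nu_\ep$ be as above.
\begin{enumerate}
\item System \eqref{vort} has a global solution for every $q_0\in L^1(\R^2)$. System \eqref{lim} has a unique global solution for every finite measure $q_0$.
\item If $\ka_\ep\to0$ and $q_0\in L^1(\R^2)$, then any solutions of \eqref{vort} satisfy, for all $T>0$ and $2<r<\infty$,
\[
\sup_{[0,T]}\bigl(\|q_\ep-q\|_{L^1}+\|u_\ep-u\|_{L^r}+\|\nabla(u_\ep-u)\|_{L^2}\bigr)\to0 .
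\]
\item Conversely, suppose that for each $q_0\in C_c^\infty(\R^2)$ some solutions $q_\ep$ converge to $q$ as distributions on $(0,1)\times\R^2$. Then $\ka_\ep\to0$.
\end{enumerate}
\end{theorem}

For instance, part b) applies to $o(|\log\ep|)$ obstacles of diameter at most $\ep$, whatever their shapes and positions.

To describe the error, let $\mu_\ep$ be the equilibrium measure of $E_\ep$, which has mass $\ka_\ep$. Along a subsequence, $\mu_\ep/\ka_\ep$ converges weak-$*$ to a probability measure $\lambda$. Let $S=\nabla^\perp\otimes K$. The first-order term solves the linearization of \eqref{lim} with the friction force $-2u\lambda$ added to the Biot--Savart law:
\begin{equation}\label{lin}
\left\{
\begin{array}{l}
\partial_tY=Du(t,X)\,Y+u^1(t,X),\qquad Y(0)=0,\\[2pt]
u^1(t)=-2S*(u(t)\lambda)-\int DK(\cdot-X(t,y))\,Y(t,y)\,q_0(y)\,dy .
\end{array}
\right.
\end{equation}
Since $\nu_\ep$ may converge arbitrarily slowly, we compare $u_\ep$ and $X_\ep$ with the velocity $\ub_\ep$ and the flow $\Xb_\ep$ of \eqref{lim} with $\nu_\ep$ in place of $\nu$.

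\begin{theorem}\label{t2}
Let $0<\ka_\ep\to0$ and $q_0\in L^1\cap L^p$ for some $p>1$. For any solutions of \eqref{vort} and any $2<r<\infty$, the following statements hold uniformly on bounded time intervals.
\begin{enumerate}
\item $\|u_\ep-\ub_\ep\|_{L^r}+\|X_\ep-\Xb_\ep\|_{L^r}\le C\ka_\ep$.
\item If $\mu_\ep/\ka_\ep\rightharpoonup\lambda$, then
$\al\|\nabla(u_\ep-\ub_\ep)\|_{L^2}^2=2\ka_\ep\int|u|^2\,d\lambda+o(\ka_\ep)$.
\item Under the same assumption, in $L^r(\R^2)$,
\[
u_\ep-\ub_\ep=\ka_\ep u^1+o(\ka_\ep),\qquad X_\ep-\Xb_\ep=\ka_\ep Y+o(\ka_\ep).
\]
\end{enumerate}
\end{theorem}

Consider a connected obstacle of diameter $\ep$ containing the origin, with circulation $\gamma$. Then we may take $\nu_\ep=\gamma\delta_0$, so that $\ub_\ep=u$, and $\lambda=\delta_0$. The logarithmic capacity of $E_\ep$ lies between $\ep/4$ and $\ep$ \cite[Section 5.3]{Ra}, hence $\ka_\ep\sim2\pi\al/|\log\ep|$. Whatever the shape,
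\[
|\log\ep|\,\|\nabla(u_\ep-u)(t)\|_{L^2}^2\to4\pi|u(t,0)|^2,\qquad |\log\ep|\,(u_\ep-u)\to2\pi\al\,u^1 .
\]
As $u^1(0)=-2S\,u(0,0)$, the rate in a) is optimal already for the disk.

Our last result concerns measures. We call an obstacle \emph{smooth} if it is a finite disjoint union of closed Jordan domains with smooth boundaries. Solutions with measure data outside such an obstacle are defined and constructed in Section \ref{s7}. The particles which meet the origin by time $T$ start on
\[
\Lambda_T=\{X(t)^{-1}(0):\ 0\le t\le T\},
\]
and we will see that this is a Lipschitz curve.

\begin{theorem}\label{t3}
Consider smooth obstacles with $\sup_{E_\ep}|x|\to0$, so that $\nu=\gamma\delta_0$.
\begin{enumerate}
\item Let $q_0=q_a+q_b$ be a sum of finite measures such that $|q_a|$ vanishes on all Lipschitz curves and $|q_b|(\{\dist(\cdot,\Lambda_T)\le h\})=O(h)$ as $h\to0$. Then any solutions satisfy $q_\ep(t)\rightharpoonup q(t)$ for all $t\le T$.
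\item There are a sum $q_0$ of two unit Dirac masses away from the origin, a time $T$, and disks $E_\ep$ shrinking to the origin, with $\nu_\ep=0$, such that the point vortex solutions satisfy $q_\ep(T)\not\rightharpoonup q(T)$.
\end{enumerate}
\end{theorem}

Part a) covers finitely many point vortices which miss the origin, and vortex sheets of bounded density which cross $\Lambda_T$ transversally. We do not claim that its hypothesis is necessary. Nor do we claim uniqueness for \eqref{vort} outside a rough obstacle; the convergence statements apply to every solution.

The main difficulty is to estimate $\RR_E$ by the scalar capacity. That capacity governs the effect of holes on the Laplacian is classical \cite{RT,CM}. For the Stokes system, Allaire \cite{Al} found a shape-independent friction for periodic, well separated holes in the plane; this is the factor $2$ above. For general sets the divergence constraint rules out truncation and the usual subadditivity arguments, see \cite{GH,DW}. We work instead with a contraction of the plane which is locally constant near $E$, and we produce it by an aggregation flow. Finite-time collapse for such flows is known \cite{BCL}, and flows were used in \cite{BHS} to build maps whose derivative has a prescribed size. The attracting measure comes from capacities on a dyadic tree, as in \cite{BP}. For the dynamics we use Lagrangian estimates in the style of \cite{MP}, together with the observation of \cite{BILN} that the symmetric part of $DK$ is bounded.

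Section \ref{s2} contains the Biot--Savart law and Section \ref{s3} the existence results. The operator $\RR_E$ is estimated in Section \ref{s4}. The proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3} are completed in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{Notation, the Biot--Savart law and preliminary facts}\label{s2}

We write $B=\{|x|<R+1\}$, and $(\cdot,\cdot)_\al$ for the scalar product of $\|\cdot\|_\al$. A subscript $\sigma$ on a function space means divergence-free, and $X_\#f$ is the push-forward of $f$ by $X$. Constants may depend on $\al$, $R$, the exponents, $T$, $q_0$ and the bound on $\nu_\ep$. They do not depend on the obstacle unless this is indicated.

For $2<r<\infty$, let $\XX_r$ be the space with norm $\|U\|_{W^{1,r}(\R^2)}+\|\nabla U\|_{L^2(\R^2)}$. It embeds in $L^\infty$. Let $\varphi(z)=z(1-\log z)$ for $z\le1$ and $\varphi(z)=1$ for $z\ge1$. This function is concave and nondecreasing, and $\int_0^1dz/\varphi(z)=\infty$, so Osgood's lemma \cite[Lemma 3.4]{BCD} applies to it.

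The Bessel kernel $\G$ is positive, has integral one and decays exponentially. We have $K=\nabla^\perp\Gamma$, where $\Gamma$ is radial and increasing and $\Delta\Gamma=\G$. The matrix $S=\G I-D^2\Gamma$ is the kernel of $(1-\al\Delta)^{-1}\mathbb P$, where $\mathbb P$ is the Leray projector.

\begin{lemma}\label{ker}
The kernels have the following properties.
\begin{enumerate}
\item On $\R^2$ we have $\G=\frac1{2\pi\al}\log^+\frac1{|x|}+O(1)$, and both $D^2\Gamma$ and $S$ equal $\frac12\G I+O(1)$.
\item $|K(x)-K(y)|\le C\varphi(|x-y|)$ and $|(K(x)-K(y))\cdot(x-y)|\le C|x-y|^2$.
\item $K\in\XX_r$ for all $2<r<\infty$, and $\|\nabla K(\cdot+h)-\nabla K\|_{L^2}\le C|h|^{3/4}$.
\item If measures $f_n$ of bounded total variation converge weak-$*$ to $f$, then $K*f_n\to K*f$ in $H^1_{loc}$. If the $|f_n|$ are tight, the convergence holds in $\XX_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
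The expansion of $\G$ is classical. By \cite[Lemma 3]{BILN}, the trace-free part of $D^2\Gamma$ is bounded; equivalently, the symmetric part of $DK$ is bounded. The formula $K(x)=\frac{x^\perp}{2\pi|x|^2}\int_{|y|<|x|}\G$ gives
\[
|K|\le \frac C{1+|x|},\qquad |\nabla K|\le C\,\frac{1+\log^+(1/|x|)}{(1+|x|)^2}.
\]
The Fourier transform of $\nabla K$ is $O((1+|\xi|^2)^{-1})$, so $\nabla K\in H^{3/4}$. These facts give a), b) and c).

For d), the map $y\mapsto K(\cdot-y)$ is bounded and continuous into $\XX_r$, and it tends to zero at infinity in $H^1_{loc}$. On compact sets it is a uniform limit of continuous maps with finite-dimensional range, and for such maps weak-$*$ convergence suffices.
\end{proof}

We will often use Minkowski's inequality in the form
\begin{equation}\label{mink}
\|K*(X_\#f-X'_\#f)\|\le\int\|K(\cdot-X(y))-K(\cdot-X'(y))\|\,d|f|(y).
\end{equation}

The equilibrium measure $\mu$ of a compact set $E$ is a positive measure on $E$ whose mass and energy $\int\G*\mu\,d\mu$ both equal $\capa(E)$. Its potential $\G*\mu$ is at most $1$ everywhere and equals $1$ in the interior of $E$. The capacities of the closed $h$-neighborhoods of $E$ tend to $\capa(E)$ as $h\to0$. See \cite[Chapter 2]{AH}. The Sobolev inequality gives
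\begin{equation}\label{area}
|E|\le C_N\capa(E)^N\qquad\text{for every }N\ge1 .
\end{equation}

We now define $\RR_E$. Let $\Pi=\R^2\setminus E$ and let $\mathcal V_E$ be the closure of $C^\infty_{c,\sigma}(\Pi)$ in $H^1_\sigma(\R^2)$. Fix $\chi\in C_c^\infty(B;[0,1])$ equal to $1$ near $\{|x|\le R\}$. A divergence-free $U\in H^1(B)$ can be written as $\nabla^\perp\psi$ with $\int_B\psi=0$. We put $\widetilde U=\nabla^\perp(\chi\psi)$ and define $\RR_EU$ as the orthogonal projection of $\widetilde U$ onto $\mathcal V_E^\perp$ in $(H^1_\sigma(\R^2),\|\cdot\|_\al)$. Thus
\begin{equation}\label{triv}
\|\RR_EU\|_\al\le C\|U\|_{H^1(B)} .
\end{equation}
If $U$ vanishes near $E$, then $\widetilde U\in\mathcal V_E$ by mollification. So $\RR_EU$ depends only on the values of $U$ near $E$. If $U\in H^1_\sigma(\R^2)$, then $U-\widetilde U\in\mathcal V_E$ by density of $C^\infty_{c,\sigma}(\R^2)$, and $\RR_EU$ is the projection of $U$ itself.

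For $U=K*(q+\nu)$, the field $u=U-\RR_EU$ is the only element of $U-\widetilde U+\mathcal V_E$ such that
\[
(u,\nabla^\perp\psi)_\al=-\int\psi\,d(q+\nu)
\]
for all $\psi\in C_c^\infty(\R^2)$ which are locally constant near $E$. For a smooth obstacle this says that $u=0$ on $E$, that $\curl(u-\al\Delta u)=q$ in $\Pi$, and that the circulations of $u-\al\Delta u$ are the masses of $\nu$. For a disk it is the weak form of the law in \cite[Sections 2 and 3]{BILN}.

\section{Existence of solutions for a fixed obstacle}\label{s3}

In this section we prove Theorem \ref{t1} a). We use the following results of DiPerna and Lions \cite[Sections II and III]{DL}. Let $b$ be divergence-free, with $b\in L^\infty(0,T;L^4)$ and $\nabla b\in L^\infty(0,T;L^2)$.
\begin{itemize}
\item The field $b$ has a unique flow $X(t)$ of measure-preserving, a.e. invertible maps.
\item For $f\in L^1$, the function $X(t)_\#f$ belongs to $C([0,T];L^1)$ and is the unique renormalized solution of the transport equation with datum $f$. If $f\in L^1\cap L^2$, it is the only distributional solution bounded in $L^1\cap L^2$.
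\item If $b_n$ is bounded in this class and $b_n\to b$ in $L^1_{loc}$, then $X_n(t)\to X(t)$ locally in measure.
\end{itemize}

Drop the index $\ep$ and put $f=q_0\one_\Pi$. Set $q_n(t)=f$ for $t\le0$. On successive intervals of length $1/n$ define
\[
U_n(t)=K*(q_n(t-1/n)+\nu),\qquad u_n=U_n-\RR_EU_n,\qquad q_n(t)=X_n(t)_\#f,
\]
where $X_n$ is the flow of $u_n$. By Lemma \ref{ker} and \eqref{triv}, the $u_n$ are bounded in the class above. Hence $\|X_n(t)-X_n(t')\|_{L^4}\le C|t-t'|$. By \eqref{mink}, the $U_n$ are equicontinuous with values in $\XX_4$. By Lemma \ref{ker} d), their values lie in a compact subset of $H^1_{loc}$.

A subsequence therefore converges to some $U$ in $C([0,T];H^1_{loc})$ for every $T$, and $u_n\to u=U-\RR_EU$. If $X$ is the flow of $u$, then $X_n(t)\to X(t)$ locally in measure, and \eqref{mink} gives $U(t)=K*(X(t)_\#f+\nu)$. We have found a solution. Since $u=0$ a.e. on $E$, the function $\one_E$ is a stationary solution of the transport equation. Thus $E$ is invariant up to null sets, and the potential vorticity stays in $\Pi$.

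Now let $q_0$ be a finite measure. The velocity of any solution of \eqref{lim} with bounded total variation is bounded and has modulus of continuity $C\varphi$. For such fields, signed measure solutions of the continuity equation are transported by the flow \cite{AB}. So \eqref{lim} is equivalent to
\[
\partial_tX(t,x)=\int K(X(t,x)-X(t,y))\,dq_0(y)+(K*\nu)(X(t,x)),\qquad X(0)=\id .
\]
This is an ordinary differential equation for $X-\id$ in $C_b(\R^2)$. Its right-hand side is bounded and has modulus of continuity $C\varphi$. It has a unique global solution by Osgood's theorem in Banach spaces \cite[Theorem 3.2]{BCD}.

\section{$H^1$ estimates for the boundary correction}\label{s4}

Our aim is to bound $\RR_E$ in terms of $\capa(E)$ and then to find its exact asymptotics. For a map $F$ of the plane, $|DF|$ denotes the operator norm and $|D^2F|$ the Euclidean norm. Throughout the section $s=1/10$. We begin with the aggregation flow.

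\begin{lemma}\label{flow}
Let $\sigma$ be a positive measure with bounded, compactly supported density. Put $W=|x|^{-s}*\sigma$ and $Z=|x|^{-1-s}*\sigma$. There is a $1$-Lipschitz map $F\in W^{2,\infty}_{loc}(\R^2;\R^2)$ with
\begin{equation}\label{Fest}
|DF-I|\le W,\qquad |D^2F|\le CZe^{-W/3},
\end{equation}
which is constant on every square $D$ such that $\sigma(D)\ge15(\diam D)^s$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
For $\eta>0$ let $\langle z\rangle=(\eta^2+|z|^2)^{1/2}$ and $k(z)=z\langle z\rangle^{-s}$. Since $k$ is smooth and globally Lipschitz, we can solve
\[
\partial_tF_t=-b_t(F_t),\qquad b_t(z)=\int k(z-F_t(y))\,d\sigma(y),\qquad F_0=\id,
\]
first on the support of $\sigma$ and then on the plane. Put
\[
h_t(z)=\int\langle z-F_t(y)\rangle^{-s}d\sigma(y),\qquad A(t,x)=\int_0^th_\tau(F_\tau(x))\,d\tau .
\]
The matrix $Db_t$ is symmetric and $0.9\,h_tI\le Db_t\le h_tI$. Hence distances decrease along the flow, and
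\begin{equation}\label{A}
|DF_t|\le e^{-0.9A},\qquad A(1,\cdot)\ge W_\eta:=\langle x\rangle^{-s}*\sigma .
\end{equation}

We also need a lower bound for distances. The triangle inequality in $\R^3$ gives $\langle z+\tau z'\rangle\ge|\langle z\rangle-\tau|z'||$ for $\tau\ge0$. The mean of $|1-\tau|^{-s}$ over any interval $[0,l]$ is at most $2^s/(1-s)<1.2$. So the mean of $h_t$ over any segment starting at $z$ is at most $1.2\,h_t(z)$. It follows that
\[
|F_t(x)-F_t(y)|\ge e^{-1.2A(t,x)}|x-y|\qquad\text{for all }x,y .
\]
Therefore $h_t(F_t)\le e^{0.12A}W$ and $|D^2b_t(F_t)|\le Ce^{1.32A}Z$. The first bound and \eqref{A} give $|\partial_tDF_t|\le W$. Differentiating the equation twice and using the second bound, we get
\[
\partial_t|D^2F_t|\le-0.9\,(\partial_tA)\,|D^2F_t|+CZe^{(1.32-1.8)A}.
\]
Since $1/3<0.48$, this implies $\partial_t(e^{A/3}|D^2F_t|)\le CZ$. So $F_1$ satisfies \eqref{Fest}, with $W_\eta$ in the exponential.

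Suppose that at some time $\diam F_t(D)\le l$, where $l\ge\eta$. From then on, $h_t\ge\sigma(D)(2l)^{-s}$ on the convex hull of $F_t(D)$. As $0.9\cdot2^{-s}>\log2$, the diameter is at most $l/2$ after a further time $l^s/\sigma(D)$. Since $\sum_{j\ge0}2^{-js}<15$, we obtain $\diam F_1(D)\le\eta$.

The maps $F_1-F_1(0)$ are bounded in $W^{2,\infty}_{loc}$, and $W_\eta$ increases to $W$ as $\eta\to0$. Any limit point has the required properties.
\end{proof}

Next we choose $\sigma$ so that the whole obstacle collapses. The parameter $\theta$ below will be sent to zero when we compute the exact constant. Let $Q_0=[-R-2,R+2)^2$.

\begin{proposition}\label{coll}
There are $c_0,C>0$, depending only on $\al$ and $R$, with the following property. Let $0<\theta\le1/8$, let $E\subset Q_0$ be compact, and let $\mu$ be a positive measure on $Q_0$ of mass $m\le c_0\theta$. Assume that $V=\G*\mu$ satisfies $V\le1+\theta$ on $\R^2$ and $V\ge1-\theta$ near $E$. Put $\rho=1+2\theta-V$. Then there is a $1$-Lipschitz map $F\in W^{2,\infty}_{loc}$, locally constant near $E$, such that
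\[
\int_{Q_0}\rho^2|D^2F|^2\le C\theta m,\qquad \|DF-I\|_{L^2(Q_0)}\le Cm .
\]
\end{proposition}

\begin{proof}
We may assume $E\ne\emptyset$. For a dyadic subsquare $Q$ of $Q_0$, let $\ell_Q$ be its side, $3Q$ the concentric square of side $3\ell_Q$, and $\rho_Q=\sup_{3Q}\rho\ge\theta$. Let $\delta=1/100$.

\emph{Step 1: the weight varies slowly.} Put
\[
L(x,\ell)=\frac1{2\pi\al}\int\log^+\frac\ell{|x-y|}\,d\mu(y)=\frac1{2\pi\al}\int_0^\ell\mu(B(x,t))\frac{dt}t .
\]
By Lemma \ref{ker} a), for $x\in3Q$,
\[
V(x)-L(x,\ell_Q)=-\frac1{2\pi\al}\int\log\max(\ell_Q,|x-y|)\,d\mu(y)+O(m).
\]
The right-hand side oscillates by $O(m)$ on $3Q$. The function $L(\cdot,\ell_Q)$ is nonnegative and has mean $O(m)$ on $3Q$. Hence
\begin{equation}\label{rho}
\rho_Q=\rho(x)+L(x,\ell_Q)+O(m)\qquad\text{for all }x\in3Q .
\end{equation}
If $c_0$ is small, every child $Q'$ of $Q$ therefore satisfies
\begin{equation}\label{slow}
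(1-\delta)\rho_Q\le\rho_Q-Cm\le\rho_{Q'}\le\rho_Q .
\end{equation}
Also $\rho_{Q_0}\ge1$, because $\int V=m$.

\emph{Step 2: a weighted capacity on a tree.} Choose $N$ so large that $\rho_Q\le3\theta$ for all squares of generation $N$ meeting $E$. Let $\mathcal T$ be the tree of squares of generation at most $N$ which meet $E$. For $Q\in\mathcal T$ define
\[
c_Q=\rho_Q^{-2}\min\sum_{P\in\mathcal T,\ P\subset Q}\rho_P^2f_P^2 .
\]
The minimum is over nonnegative families $(f_P)$ whose sum along each branch from $Q$ to generation $N$ is at least $1$. At generation $N$ we have $c_Q=1$. At earlier generations, $\rho_Q^2c_Q$ is the minimum of $\rho_Q^2f^2+(1-f)^2\sum_{Q'}\rho_{Q'}^2c_{Q'}$ over $f\in[0,1]$, where $Q'$ runs over the children of $Q$ in $\mathcal T$. This gives
\begin{equation}\label{rec}
(1-c_Q)\sum_{Q'}\rho_{Q'}^2c_{Q'}=\rho_Q^2c_Q .
\end{equation}

We claim that
\begin{equation}\label{root}
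c_{Q_0}\le\rho_{Q_0}^2c_{Q_0}\le C\theta m .
\end{equation}
Take $f_Q=\mu(3Q)/(2\pi\al\theta)$ if $\rho_Q\le5\theta$, and $f_Q=0$ otherwise. On a branch $Q_0\supset\dots\supset Q_N\ni x$, let $Q_k$ be the first square with $\rho_{Q_k}\le5\theta$. Then $k\ge1$ and $\rho_{Q_k}\ge5\theta-Cm$. By \eqref{rho}, for small $c_0$,
\[
\theta\le L(x,\ell_{Q_k})-L(x,\ell_{Q_N})\le\frac1{2\pi\al}\sum_{j=k}^N\mu(3Q_j).
\]
So $f$ is admissible. Moreover,
\[
\sum_Q\rho_Q^2f_Q^2\le C\sum_{\rho_Q\le5\theta}\mu(3Q)^2=C\int\sum_{\rho_Q\le5\theta,\ 3Q\ni x}\mu(3Q)\,d\mu(x).
\]
Let $\ell$ be the largest side occurring in the inner sum. That sum is at most
\[
C\sum_{j\ge0}\mu(B(x,5\cdot2^{-j}\ell))\le C(L(x,\ell)+m)\le C\theta,
\]
again by \eqref{rho}. This proves \eqref{root}.

\emph{Step 3: stopping.} Call terminal the maximal squares of $\mathcal T$ with $c_Q\ge\delta$. They cover $E$. Let $\mathcal S$ consist of the terminal squares and their ancestors; from now on all squares are in $\mathcal S$. Put
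\[
d_Q=\prod_{P\supsetneq Q}(1-c_P),\qquad a_Q=\rho_Qd_Qc_Q,\qquad e_Q=\rho_Q^2d_Q^2c_Q .
\]
If $Q$ is not terminal, then $c_Q<\delta$, and \eqref{slow} and \eqref{rec} give
\begin{equation}\label{child}
\sum_{Q'}c_{Q'}\le\frac{c_Q}{(1-\delta)^3},\qquad \sum_{Q'}a_{Q'}\le\frac{a_Q}{1-\delta},\qquad a_Q^2=e_Q-\sum_{Q'}e_{Q'} .
\end{equation}
If $Q$ is terminal, then $a_Q^2\le e_Q$. Summing over the tree, and using $2^{-s}(1-\delta)^{-3}<1$, we find
\begin{equation}\label{sums}
\sum_Qa_Q^2\le e_{Q_0}\le C\theta m,\qquad \sum_{Q\subset P}c_Q\ell_Q^s\le Cc_P\ell_P^s .
\end{equation}

\emph{Step 4: the map.} Apply Lemma \ref{flow} to
\[
\sigma=2000\sum_Qc_Q\ell_Q^{s-2}\one_Q\,dx .
\]
If $Q$ is terminal, then $\sigma(3Q)\ge20\ell_Q^s\ge15(5\ell_Q)^s$, so $F$ is constant on $3Q$. Thus $F$ is locally constant near $E$. By \eqref{root} and \eqref{sums}, the mass of $\sigma$ is at most $Cm$. Hence $\|DF-I\|_{L^2(Q_0)}\le\|W\|_{L^2(Q_0)}\le Cm$.

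Let $x\in Q_0$. For each $Q$, let $P\supset Q$ be the smallest square with $x\in3P$. Either $P=Q$ or $\dist(x,Q)\ge\ell_P/2$. In both cases the mean of $|x-y|^{-1-s}$ over $y\in Q$ is at most $C\ell_P^{-1-s}$. Grouping the squares $Q$ according to $P$ and using \eqref{sums}, we obtain
\[
Z\le C\sum_Pc_P\ell_P^{-1}\one_{3P}\qquad\text{on }Q_0 .
\]
On $3P$ we have $W\ge6\sum_{Q\supsetneq P}c_Q$. Since $e^{-2c}\le1-c$ for $0\le c\le\delta$, this gives $e^{-W/3}\le d_P$ there. By \eqref{Fest},
\[
\rho|D^2F|\le C\sum_Pa_P\ell_P^{-1}\one_{3P}\qquad\text{on }Q_0 .
\]

We square and integrate. A pair $P,P'$ with $\ell_{P'}=2^{-k}\ell_P$, $k\ge0$, contributes at most $C2^{-k}a_Pa_{P'}$. It contributes only if the ancestor $\widehat P$ of $P'$ with side $\ell_P$ satisfies $3\widehat P\cap3P\ne\emptyset$. Each $P$ has a bounded number of such neighbors $\widehat P$. By \eqref{child} and \eqref{sums},
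\[
\int_{Q_0}\rho^2|D^2F|^2\le C\sum_{k\ge0}\frac{2^{-k}}{(1-\delta)^k}\sum_{P,\widehat P}a_Pa_{\widehat P}\le C\sum_Pa_P^2\le C\theta m .\qedhere
\]
\end{proof}

We will apply this to deformed obstacles. Let $\mu$ be the equilibrium measure of a closed neighborhood of $E$ contained in $B$, and let $m$ be its mass. Let $G$ be an $M$-bi-Lipschitz homeomorphism of the plane with $G(B)\subset Q_0$. By Lemma \ref{ker} a),
\begin{equation}\label{deform}
|(\G*G_\#\mu)\circ G-\G*\mu|\le C_Mm .
\end{equation}
So Proposition \ref{coll} applies to $G(E)$ and $G_\#\mu$ as soon as $m$ is small in terms of $M$ and $\theta$.

\begin{proposition}\label{unif}
Let $2<a<\infty$. For every compact $E\subset\{|x|\le R\}$ and every divergence-free $U\in W^{1,a}(B)$,
\[
\|\RR_EU\|_\al\le C\capa(E)^{1/2}\|U\|_{W^{1,a}(B)} .
\]
\end{proposition}

\begin{proof}
By \eqref{triv} we may assume that $\capa(E)$, and then $m$, is small. Write $\widetilde U=\nabla^\perp\Psi$ with $\Psi$ compactly supported in $B$. By homogeneity, we may take $\|U\|_{W^{1,a}(B)}$ equal to a constant so small that $|\nabla\Psi|\le1/2$. Then $G=\id+\Psi e_1$ is $2$-bi-Lipschitz and maps $B$ onto itself.

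Let $F$ be the map of Proposition \ref{coll} for $G(E)$, with $\theta=1/8$. Then $\|DF-I\|_{H^1(B)}\le C\sqrt m$. Put $\phi=(G-F\circ G)\cdot e_1$. Near $E$ we have $\nabla\phi=e_1+\nabla\Psi$, and
\[
|\nabla\phi|+|D^2\phi|\le C|D^2F|\circ G+C(1+|D^2\Psi|)\,|DF-I|\circ G .
\]
H\"older's inequality and the embedding $H^1(B)\subset L^{2a/(a-2)}(B)$ give $\|\nabla\phi\|_{H^1(B)}\le C\sqrt m$.

Let $\phi_0$ be the function obtained in the same way from $\Psi=0$. Then $\nabla^\perp(\phi-\phi_0)=U$ near $E$, so $\|\RR_EU\|_\al\le C\sqrt m$ by \eqref{triv}. Finally, let the neighborhood shrink to $E$.
\end{proof}

\begin{proposition}\label{asym}
Assume that $0<\ka_\ep\to0$ and $\mu_\ep/\ka_\ep\rightharpoonup\lambda$, and let $2<a<\infty$. Then
\[
\ka_\ep^{-1}(\RR_{E_\ep}U,\RR_{E_\ep}U')_\al\to2\int U\cdot U'\,d\lambda,
\]
uniformly for divergence-free $U,U'$ in compact subsets of $W^{1,a}(B)$.
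\end{proposition}

\begin{proof}
By Proposition \ref{unif}, density and polarization, it is enough to treat $U=U'=\nabla^\perp\Psi$ with $\Psi\in C_c^\infty(\R^2)$. We may also pass to subsequences.

\emph{Step 1: lower bound.} The field $z=S*(U\mu_\ep)$ belongs to $H^1_\sigma$, and $(z,\phi)_\al=\int U\cdot\phi\,d\mu_\ep$ for all $\phi\in C^\infty_{c,\sigma}(\R^2)$. Hence $z\perp\mathcal V_{E_\ep}$ and $(z,\RR_{E_\ep}U)_\al=J:=\int|U|^2d\mu_\ep$. Both $S-\frac12\G I$ and $\G(x-y)|U(x)-U(y)|$ are bounded, and $\G*\mu_\ep\le1$. Therefore
\[
\|z\|_\al^2=\iint U(x)\cdot S(x-y)U(y)\,d\mu_\ep(x)\,d\mu_\ep(y)\le\tfrac12J+O(\ka_\ep^2).
\]
Expanding $\|\RR_{E_\ep}U-2z\|_\al^2\ge0$ gives
\begin{equation}\label{low}
\liminf\ka_\ep^{-1}\|\RR_{E_\ep}U\|_\al^2\ge2\int|\nabla\Psi|^2d\lambda .
\end{equation}

\emph{Step 2: almost optimal collapsing maps.} We construct $2$-Lipschitz maps $\Phi_\ep$, locally constant near $E_\ep$, with
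\begin{equation}\label{Phi}
\|\Phi_\ep-\id\|_{H^1(B)}\le C\ka_\ep,\qquad \al\|D^2\Phi_\ep\|_{L^2(B)}^2\le(4+o(1))\ka_\ep .
\end{equation}
Fix $\theta\le1/8$. Let $\mu$ be the equilibrium measure of a closed neighborhood of $E_\ep$ in $B$, with mass $m\le(1+\theta)\ka_\ep$. Put
\[
V=\G*\mu,\qquad \rho_0=1+2\theta-V\ge2\theta,\qquad G=\id-\frac2{1+2\theta}\nabla\Gamma*\mu .
\]
By Lemma \ref{ker}, $|G-\id|\le Cm$ and $DG=\frac{\rho_0}{1+2\theta}I+O(m)$. For small $\ep$, the symmetric matrix $DG$ lies between $\rho_0I/2$ and $\rho_0I$. Thus $G$ is a $\theta^{-1}$-bi-Lipschitz homeomorphism and $\rho_0^2\le4\det DG$. Also $\|DG-I\|_{L^2(B)}\le Cm$, and Plancherel's theorem gives
\[
\al\|D^2G\|_{L^2}^2\le4\al\|\nabla V\|_{L^2}^2\le4m .
\]

Let $F$ and $\rho$ be given by Proposition \ref{coll} for $G(E_\ep)$ and $G_\#\mu$, and put $\Phi_\ep=F\circ G$. By \eqref{deform}, $\rho_0\le2\rho\circ G$ for small $\ep$. Since $|DF|\le1$,
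\[
|D^2\Phi_\ep|\le|D^2G|+\rho_0^2\,|D^2F|\circ G,\qquad |D\Phi_\ep-DG|\le\rho_0\,|DF-I|\circ G .
\]
A change of variables gives
\[
\int_B\rho_0^4\,|D^2F|^2\circ G\le16\int_{Q_0}\rho^2|D^2F|^2\le C\theta m,\qquad \int_B\rho_0^2\,|DF-I|^2\circ G\le Cm^2,
\]
with $C$ independent of $\theta$. Add a constant to $\Phi_\ep$ so that $\Phi_\ep-\id$ has mean zero on $B$. Letting $\theta$ tend to zero slowly with $\ep$, we obtain \eqref{Phi}. The uniform Lipschitz bound then shows that $\Phi_\ep\to\id$ uniformly on $B$.

\emph{Step 3: upper bound.} Along a subsequence, the matrices with entries $\al\ka_\ep^{-1}D^2\Phi_{\ep,i}:D^2\Phi_{\ep,j}$ converge weak-$*$ on $\overline B$ to a symmetric matrix-valued measure $M$. By \eqref{Phi}, $\operatorname{tr}M(\overline B)\le4$. Put $\phi=\Psi-\Psi\circ\Phi_\ep$. Again by \eqref{Phi},
\[
\|\phi\|_{H^1(B)}+\Bigl\|D^2\phi+\sum_i\partial_i\Psi(\Phi_\ep)D^2\Phi_{\ep,i}\Bigr\|_{L^2(B)}=O(\ka_\ep).
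\]
The field $\nabla^\perp(\chi\phi)$ equals $U$ near $E_\ep$, so its projection is $\RR_{E_\ep}U$. Hence
\begin{equation}\label{up}
\limsup\ka_\ep^{-1}\|\RR_{E_\ep}U\|_\al^2\le\int\nabla\Psi\cdot dM\,\nabla\Psi .
\end{equation}

Let $M'=M-2\lambda I$. By \eqref{low} and \eqref{up}, $\int\nabla\Psi\cdot dM'\,\nabla\Psi\ge0$ for every $\Psi$. Apply this to $k^{-1}g\cos(k\xi\cdot x)$ and $k^{-1}g\sin(k\xi\cdot x)$ with $g\in C_c^\infty$, add the results, and let $k\to\infty$. We get $\int g^2\,\xi\cdot dM'\xi\ge0$. So $M'$ is nonnegative, while its total trace is at most $4-4=0$. Thus $M=2\lambda I$, and the bounds \eqref{low} and \eqref{up} agree.
\end{proof}

By duality, the correction is smaller in Lebesgue norms.

\begin{lemma}\label{dual}
Let $2\le r<\infty$ and let $U\in W^{1,4}(B)$ be divergence-free. Then
\[
\|\RR_EU\|_{L^r}\le C\capa(E)\|U\|_{W^{1,4}(B)} .
\]
Under the assumptions of Proposition \ref{asym}, $\ka_\ep^{-1}\RR_{E_\ep}U\to2S*(U\lambda)$ in $L^r$.
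\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$ with $\|f\|_{L^{r'}}\le1$. Then
\[
\int\RR_EU\cdot f=(\RR_EU,S*f)_\al=(\RR_EU,\RR_E(S*f))_\al .
\]
By the Calder\'on--Zygmund inequality, $S*f$ stays in a bounded subset of $W^{2,r'}$. It therefore stays in a compact subset of $W^{1,a}(B)$ for some $a\in(2,4]$. Apply Propositions \ref{unif} and \ref{asym} and take the supremum over $f$.
\end{proof}

\section{Passing to the limit}\label{s5}

We first prove Theorem \ref{t1} b). From now on $w_\ep=\RR_{E_\ep}U_\ep$. Since $U_\ep$ is bounded in $\XX_4$, Proposition \ref{unif} and Lemma \ref{dual} give
\begin{equation}\label{w}
\|w_\ep(t)\|_\al\le C\sqrt{\ka_\ep},\qquad \|w_\ep(t)\|_{L^r}\le C\ka_\ep\quad(2\le r<\infty).
\end{equation}
We decompose
\begin{equation}\label{dec}
u_\ep-u=K*(X_{\ep\#}q_0-X_\#q_0)+g_\ep-w_\ep,
\end{equation}
where $g_\ep=K*\bigl(\nu_\ep-\nu-X_{\ep\#}(q_0\one_{E_\ep})\bigr)$. By Lemma \ref{ker} d) and \eqref{area}, $g_\ep\to0$ in $\XX_r$ uniformly in time.

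Let $\delta_\ep(t,x)=\min(1,\sup_{\tau\le t}|X_\ep(\tau,x)-X(\tau,x)|)$ and $\omega=|q_0|+e^{-|x|}$. By \eqref{dec}, \eqref{mink} and Lemma \ref{ker} b), for a.e. $x$,
\begin{multline*}
\delta_\ep(t,x)\le C\int_0^t\Bigl(\varphi(\delta_\ep(\tau,x))+\int\varphi(\delta_\ep(\tau,y))\,\omega(y)\,dy\Bigr)d\tau\\
+\int_0^T\bigl(\|g_\ep\|_{L^\infty}+|w_\ep(\tau,X_\ep(\tau,x))|\bigr)d\tau .
\end{multline*}
The flow preserves measure, so $\int_0^T|w_\ep(\tau,X_\ep)|\,d\tau\to0$ in $L^2$ by \eqref{w}. We may truncate the last term at $1$, and its integral against $\omega$ then tends to zero. By Jensen's inequality, $D_\ep(t)=\int\delta_\ep\,\omega$ satisfies
\[
D_\ep(t)\le o(1)+C\int_0^t\varphi(D_\ep(\tau))\,d\tau .
\]
Osgood's lemma gives $D_\ep(T)\to0$. Together with \eqref{mink}, this shows that
\begin{equation}\label{conv}
\sup_{[0,T]}|X_\ep-X|\to0\ \text{ locally in measure},\qquad U_\ep\to u\ \text{ in }C([0,T];\XX_r).
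\end{equation}
The convergence of $u_\ep$ now follows from \eqref{w}.

For $f\in C_c(\R^2)$, the functions $f\circ X_\ep$ converge to $f\circ X$ in $L^a_{loc}$ for $1\le a<\infty$, uniformly in time. They have the same $L^a$ norm as $f\circ X$, which is supported in a fixed ball. So they converge in $L^a(\R^2)$. By density,
\begin{equation}\label{comp}
\sup_{[0,T]}\|f\circ X_\ep-f\circ X\|_{L^a}\to0,\quad\text{uniformly for $f$ in compact subsets of $L^a$.}
\end{equation}
Since $q([0,T])$ is compact in $L^1$ and
\[
\|q_\ep(t)-q(t)\|_{L^1}\le\|q_0\one_{E_\ep}\|_{L^1}+\|q(t)\circ X(t)-q(t)\circ X_\ep(t)\|_{L^1},
\]
part b) is proved. We did not use that $\nu_\ep$ is carried by $E_\ep$. Taking empty obstacles, we see that \eqref{conv} also holds for $\Xb_\ep$ and $\ub_\ep$.

\medskip

We turn to part c). Take any sequence $\ep\to0$. By \eqref{triv}, along a subsequence the operators $\RR_{E_\ep}$ converge in the weak operator topology to a bounded linear operator $\RR$.

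Let $q_0\in C_c^\infty$. The functions $t\mapsto\int q_\ep\phi$ are equi-Lipschitz for each test function $\phi$. Hence $q_\ep(t)\rightharpoonup q(t)$, in $L^2$ and as measures, for every $t\in[0,1]$. By Lemma \ref{ker} d), $U_\ep(t)\to u(t)$ in $H^1_{loc}$. So $w_\ep(t)\to\RR u(t)$ weakly in $H^1$ and strongly in $L^2_{loc}$. We pass to the limit in \eqref{vort} and subtract \eqref{lim}, to find $\dv(q\,\RR u)=0$. By continuity this holds at $t=0$, that is,
\begin{equation}\label{orth}
\RR[K*(q_0+\nu)]\cdot\nabla q_0=0\qquad\text{for all }q_0\in C_c^\infty(\R^2).
\end{equation}

The second component of $K$ is positive where $x_1>0$. Let $f$ be a large multiple of a nonnegative bump supported in $\{x_1<-R-2\}$. Then $U=K*(f+\nu)$ satisfies $U_2\ge1$ on $B$. Use \eqref{orth} with $q_0=f+\tau g$, where $g=x_i$ on $B$, divide by $\tau$, and let $\tau\to0$. We obtain $\RR U=0$ on $B$. As $\widetilde U$ is supported in $B$,
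\[
\|\RR_{E_\ep}U\|_\al^2=(\RR_{E_\ep}U,\widetilde U)_\al\to0 .
\]
But $\RR_{E_\ep}U$ is an $H^1$ limit of fields equal to $U$ near $E_\ep$. The second components of these fields are admissible in the definition of capacity. Hence $\ka_\ep\le\|\RR_{E_\ep}U\|_\al^2\to0$. The original sequence was arbitrary, so Theorem \ref{t1} is proved.

\section{The rate and the first-order term}\label{s6}

In this section we prove Theorem \ref{t2}. We may assume $p<2$, so that $p'>2$. Put
\[
b_\ep=\frac{u_\ep-\ub_\ep}{\ka_\ep},\qquad Y_\ep=\frac{X_\ep-\Xb_\ep}{\ka_\ep}.
\]
By \eqref{area} and H\"older's inequality, $\|q_0\one_{E_\ep}\|_{L^1}=o(\ka_\ep)$. As in \eqref{dec},
\begin{equation}\label{b}
b_\ep=\int\frac{K(\cdot-X_\ep(y))-K(\cdot-\Xb_\ep(y))}{\ka_\ep}\,q_0(y)\,dy-\frac{w_\ep}{\ka_\ep}+o(1),
\end{equation}
where the remainder tends to zero in $\XX_r$ uniformly in time. Lemma \ref{ker} b) gives
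\begin{equation}\label{one}
|(\ub_\ep(t,x)-\ub_\ep(t,y))\cdot(x-y)|\le C|x-y|^2 .
\end{equation}

It follows from \eqref{one} that $\partial_t|Y_\ep|\le C|Y_\ep|+|b_\ep(X_\ep)|$. With \eqref{b} and \eqref{w}, we get for $2<r<\infty$
\[
\|Y_\ep(t)\|_{L^r}\le C\int_0^t\|b_\ep\|_{L^r},\qquad \|b_\ep\|_{L^r}\le\|\nabla K\|_{L^r}\|q_0\|_{L^p}\|Y_\ep\|_{L^{p'}}+C .
\]
All these norms are finite for fixed $\ep$. Gronwall's lemma bounds them uniformly for $r=p'$, and the same inequalities then bound them for every $r$. This proves a).

In particular $\int|X_\ep-\Xb_\ep|^{3/4}|q_0|\le C\ka_\ep^{3/4}$. By \eqref{b} and Lemma \ref{ker} c),
\[
\|\nabla(u_\ep-\ub_\ep+w_\ep)\|_{L^2}\le C\ka_\ep^{3/4}.
\]
Using \eqref{w}, we deduce that $\al\|\nabla(u_\ep-\ub_\ep)\|_{L^2}^2=\|w_\ep\|_\al^2+o(\ka_\ep)$. Part b) follows from \eqref{conv} and Propositions \ref{unif} and \ref{asym}.

Before proving c), we solve \eqref{lin}. For a.e. $x$, the matrix $Du(t,X(t,x))$ is integrable in time and has bounded symmetric part. Its propagator is therefore bounded by $e^{CT}$. Since $S$ and $DK$ belong to $L^r$, we have $\|u^1\|_{L^r}\le C+C\|Y\|_{L^{p'}}$. Duhamel's formula turns \eqref{lin} into a linear Volterra equation, which has a unique solution in $L^\infty(0,T;L^{p'})$. This solution lies in $L^\infty(0,T;L^r)$ for all $2<r<\infty$.

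Let $\widehat X_\ep=\Xb_\ep+\ka_\ep Y$. Then
\begin{multline}\label{diff}
\partial_t(Y_\ep-Y)=\frac{\ub_\ep(X_\ep)-\ub_\ep(\widehat X_\ep)}{\ka_\ep}+(b_\ep-u^1)(X_\ep)\\
+\Bigl[\frac{\ub_\ep(\widehat X_\ep)-\ub_\ep(\Xb_\ep)}{\ka_\ep}-Du(X)Y\Bigr]+\bigl[u^1(X_\ep)-u^1(X)\bigr].
\end{multline}
We claim that both brackets are bounded in $L^r$ and tend to zero in $L^r$ at each time. For the second one this is \eqref{comp}. For the first one we use Morrey's inequality in the form
\[
|f(x+h)-f(x)|\le C|h|\,(\mathcal M|\nabla f|^3)^{1/3}(x),
\]
where $\mathcal M$ is the maximal function. Since $Y\in L^{2r}$ and $\Xb_\ep$ preserves measure, the operators $f\mapsto(f(\widehat X_\ep)-f(\Xb_\ep))/\ka_\ep$ are uniformly bounded from $W^{1,2r}$ to $L^r$. For $f\in C_c^\infty$ their values converge to $Df(X)Y$, by dominated convergence. As $\ub_\ep(t)\to u(t)$ in $W^{1,2r}$, the claim follows by density.

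Now take the scalar product of \eqref{diff} with $Y_\ep-Y=(X_\ep-\widehat X_\ep)/\ka_\ep$ and use \eqref{one}. We obtain
\begin{equation}\label{g1}
\|(Y_\ep-Y)(t)\|_{L^r}\le C\int_0^t\|b_\ep-u^1\|_{L^r}+o(1).
\end{equation}

By Lemma \ref{dual} and \eqref{conv}, $w_\ep/\ka_\ep\to2S*(u\lambda)$ in $L^r$, uniformly in time. The difference quotient in \eqref{b} equals $-\int_0^1DK(\cdot-\Xb_\ep-\tau\ka_\ep Y_\ep)\,Y_\ep\,d\tau$. Let $\beta$ be the modulus of continuity of the translates of $DK$ in $L^r$; it is bounded and tends to zero at zero. Then
\[
\|b_\ep-u^1\|_{L^r}\le C\|Y_\ep-Y\|_{L^{p'}}+\|Y_\ep\|_{L^{p'}}\bigl\|\beta(|X_\ep-X|+|\Xb_\ep-X|)\,q_0\bigr\|_{L^p}+o(1).
\]
The middle term tends to zero uniformly in time, by \eqref{conv}. We combine this with \eqref{g1} and apply Gronwall's lemma for $r=p'$. The other exponents follow as before. This completes the proof of Theorem \ref{t2}.

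\section{Measures as initial data}\label{s7}

Let $E$ be a smooth obstacle. The field $w=\RR_EU$ equals $U$ on $E$ and solves $w-\al\Delta w+\nabla p=0$, $\dv w=0$ in $\Pi$. The interior and boundary estimates for the Stokes system \cite[Chapter IV]{Ga} give
\begin{equation}\label{reg}
\sup_{\dist(x,E)\ge h}|w(x)|\le C_h\|w\|_\al,\qquad \|w\|_{W^{1,4}(\R^2)}\le C_E\|U\|_{W^{1,4}(B)},
\end{equation}
where $C_h$ does not depend on $E$. In particular, the velocity generated by a finite measure is bounded and continuous.

Let $q_0$ be a finite measure. By a solution of \eqref{vort} we mean a pair $\eta_\ep^\pm$ of positive measures on $C([0,T];\R^2)$ with two properties. Their marginals at time zero are $q_0^\pm\one_{\Pi_\ep}$. They are concentrated on integral curves of $u_\ep$, where $u_\ep(t)$ is computed from the marginal $q_\ep(t)$ of $\eta_\ep^+-\eta_\ep^-$. Such a $q_\ep$ is a distributional solution.

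Solutions exist. Fix $\ep$, approximate $q_0^\pm\one_{\Pi_\ep}$ narrowly by nonnegative $f_n^\pm\in L^1(\Pi_\ep)$, and solve \eqref{vort} with datum $f_n^+-f_n^-$. Push $f_n^\pm$ forward by the map which sends a point to its trajectory. By \eqref{reg} the trajectories are equi-Lipschitz, so by Prokhorov's theorem these measures on paths converge along a subsequence. By Lemma \ref{ker} d) and \eqref{reg}, the velocities converge uniformly at each time. Every path in the support of a limit measure is a uniform limit of trajectories, and hence an integral curve of the limit velocity.

\begin{proof}[Proof of Theorem \ref{t3} a)]
Take any sequence $\ep\to0$. We have $\ka_\ep\to0$, and \eqref{w} still holds. By \eqref{reg} there are $h_\ep\to0$ such that $w_\ep\to0$ uniformly on $[0,T]\times\{|x|\ge h_\ep\}$. So every integral curve $\xi$ of $u_\ep$ satisfies
\[
|\xi(t)-\xi(t')|\le C|t-t'|+2h_\ep .
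\]
For each fixed $\ep$ the curves are equi-Lipschitz, so the whole family is equicontinuous. Along a subsequence, $\eta_\ep^\pm$ converges narrowly to some $\eta^\pm$. Its initial marginal is $q_0^\pm$, because the hypothesis implies $|q_0|(\{0\})=0$.

Let $q'(t)$ be the marginal of $\eta^+-\eta^-$, let $u'=K*(q'+\nu)$, and let $X'$ be the flow of $u'$. At each time $U_\ep\to u'$ uniformly. Hence every path in the support of $\eta^\pm$ solves $\dot\xi=u'(t,\xi)$ until it reaches the origin.

By Lemma \ref{ker} b), the maps $X'(t)$ and $X(t)$ are bi-Lipschitz, uniformly for $t\le T$. Put $y(t)=X'(t)^{-1}(0)$. Then
\[
|y(t)-y(t')|\le C|X'(t,y(t'))|=C|X'(t,y(t'))-X'(t',y(t'))|\le C|t-t'| .
\]
Thus $\Lambda'_t=y([0,t])$ is a Lipschitz curve, and the same argument applies to $\Lambda_T$.

Let $d(t)=\sup_{\tau\le t}\|X'(\tau)-X(\tau)\|_{L^\infty}$. Since $|X(\tau,y(\tau))|\le d(\tau)$, the curve $\Lambda'_t$ lies within distance $Cd(t)$ of $\Lambda_T$. The hypothesis gives $|q_0|(\Lambda'_t)\le Cd(t)$. Paths which start outside $\Lambda'_t$ follow $X'$ up to time $t$. So the total variation of $q'(t)-X'(t)_\#q_0$ is at most $Cd(t)$. By \eqref{mink}, $\|u'-u\|_{L^\infty}\le C(d+\varphi(d))$, and therefore
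\[
d(t)\le C\int_0^t\bigl(d+\varphi(d)\bigr)\,d\tau .
\]
Osgood's lemma gives $d=0$, whence $q'=q$. The limit does not depend on the subsequence, and a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} b)]
Identify $\R^2$ with $\mathbb C$ and let $\Omega=|K(2)|>0$. With $\nu=0$, two unit vortices at
\[
z_1^0(t)=1-e^{i\Omega(t-T/2)},\qquad z_2^0(t)=1+e^{i\Omega(t-T/2)}
\]
solve \eqref{lim}. We take $\Omega T<\pi$, and let $q_0$ be the initial value of this solution. The first vortex passes from the upper to the lower half-plane through the origin.

Let $E$ be the closed disk of radius $\ep\le1/4$ and real center $c$, with $|c|\le1/4$. Outside $E$ the vortices move according to
\[
\dot z_i=k(z_i,z_1)+k(z_i,z_2),\qquad k(x,y)=K(x-y)-\RR_E[K(\cdot-y)](x).
\]
Here $K(0)=0$, and the last term is smooth on $\Pi\times\Pi$. By \eqref{triv} and \eqref{reg}, the velocity is bounded on $\{|x|\ge1\}$ by a constant depending only on $\al$. We fix $T$ so small that $|z_1|<5/4$ and $|z_2|>3/2$ as long as the solution exists in $[0,T]$, for all $\ep$ and $c$.

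Reflection in the line through $c$ and $z_1$ shows that $k(z_1,z_1)$ is orthogonal to $z_1-c$. Boundary regularity gives $|k(z_1,z_2)|\le C_\ep\dist(z_1,E)$. So $\dist(z_1,E)$ decays at most exponentially. The solution therefore exists on $[0,T]$. It depends continuously on $c$, since moving the disk amounts to translating the initial positions.

Let $\vartheta_\ep(c)$ be the value at time $T$ of the continuous argument of $z_1(t)-c$ which starts in $(0,\pi)$. It is a continuous function of $c$. For fixed $c\ne0$, the paths $z_i^0$ avoid $c$, and $w_\ep\to0$ uniformly away from $c$. Hence $z_i\to z_i^0$ uniformly. It follows that $\vartheta_\ep(c)$ has a limit in $(-\pi,0)$ if $c<0$, and a limit in $(\pi,2\pi)$ if $c>0$.

By the intermediate value theorem there are centers $c_\ep\to0$ with $\vartheta_\ep(c_\ep)=0$. For these disks, the positive measure $q_\ep(T)$ has a unit atom on the real segment $[-5/4,5/4]$, whereas $q(T)$ gives no mass to the real axis. Thus $q_\ep(T)\not\rightharpoonup q(T)$.
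\end{proof}

\end{document}
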